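\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\gm}{\mathbf G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\Coh}{\mathcal{C}oh}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\cMot}{\overline{\Mot}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
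\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Motivic classes of moduli of coherent systems]{Motivic classes of moduli of coherent systems and of Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coherent system on a smooth projective curve is a vector bundle together with a subspace of its global sections. We give finite formulas for the motivic class of the stack of $\alpha$-semistable coherent systems of rank $n$ and degree $d$ with $k$ sections. In genus at most one they cover all $n$, $d$, $k$, and $\alpha$. In higher genus they cover the complement of an explicit window of slopes, in which the answer can depend on the special linear series of the curve. On an elliptic curve we obtain the Hodge numbers and the birational type of the moduli space for every coprime type and generic $\alpha$, and we show that the moduli spaces are periodic in the rank. Lange and Newstead had obtained such results for special types.

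Inside the window we prove a limit theorem, valid on every curve: as the rank grows, the motivic distribution of $h^0$ on stable bundles of fixed Euler characteristic converges to the Cohen--Lenstra distribution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
Fix a smooth connected projective curve $C$ of genus $g$ over $\C$. The moduli spaces of coherent systems on $C$ are the higher rank analogues of the varieties $G^r_d$ of linear series. They depend on a rank $n$, a degree $d$, a number of sections $k$, and a stability parameter $\alpha$. Their Hodge numbers are known for $k=1$. For $k\ge2$ they are, as far as we know, available only for special types or extreme values of $\alpha$. This is so even on an elliptic curve, where the stable loci are known to be smooth and irreducible.

We solve this problem in genus at most one. In higher genus we solve it under either of two numerical conditions, and we obtain only an asymptotic statement when both fail. The precise results follow.

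\subsection{Motivic classes}
Stacks are assumed to be algebraic, locally of finite type over $\C$, and to have affine stabilizers. We write $\Mot$ for the Grothendieck ring of stacks of finite type, $\bL$ for the class of the affine line, and $\cMot$ for the completion in which the classes of stacks of dimension tending to $-\infty$ converge to zero. A countable disjoint union of locally closed substacks of finite type whose dimensions tend to $-\infty$ also has a class in $\cMot$; see~\cite{BD}. All identities below are in $\cMot$.

The symbol $\qb pk$ stands for the class of the Grassmannian $\Gr(k,p)$; it is zero unless $0\le k\le p$. We put $\zeta(z)=\sum_{i\ge0}[C^{(i)}]z^i$, where $C^{(i)}$ is the $i$-th symmetric power. The Hodge--Deligne polynomial extends continuously to $\cMot$ and acts by
\begin{equation}\label{eq:HD}
\bL\mapsto uv,\qquad[\Jac]\mapsto(1-u)^g(1-v)^g,\qquad
\zeta(z)\mapsto\frac{(1-uz)^g(1-vz)^g}{(1-z)(1-uvz)}.
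\end{equation}

\subsection{Moduli stacks of coherent systems}
A \emph{coherent system} of type $\gamma=(n,d,k)$ is a pair $(E,V)$, where $E$ is a vector bundle of rank $n\ge1$ and degree $d$, and $V\subset H^0(E)$ is a subspace of dimension $k$. Given a rational number $\alpha>0$, its \emph{slope} is
\[
\mu_\alpha(\gamma)=\frac{d+\alpha k}n.
\]
The system is \emph{semistable} (resp.\ \emph{stable}) if all its proper non-zero subsystems have slope at most (resp.\ less than) $\mu_\alpha(\gamma)$. Semistable systems form a stack $\cG(\alpha;\gamma)$ of finite type. It has a projective moduli space $G(\alpha;\gamma)$, in which the stable systems form an open subset $G^s(\alpha;\gamma)$; see~\cite{LP,KN}.

We always take $k\ge1$. A non-zero section then generates a subsystem $(\cO_C,\C)$ of slope $\alpha$, so $\cG(\alpha;\gamma)$ is empty unless $\mu_\alpha(\gamma)\ge\alpha$. The Euler form on types is
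\[
\langle(n,d,k),(n',d',k')\rangle=(1-g)nn'+nd'-n'd+kk'-k\bigl(d'+(1-g)n'\bigr).
\]

\subsection{Explicit formulas}
\subsubsection{Classes of stacks of sheaves}
Our formulas are built from the following known classes. By~\cite{BD}, the stack $\Bun_{n,d}$ of vector bundles has class
\begin{equation}\label{eq:BD}
v_n=\bL^{(n^2-1)(g-1)}\frac{[\Jac]}{\bL-1}\prod_{i=2}^n\zeta(\bL^{-i}).
\end{equation}
Zagier's solution~\cite{Za} of the Harder--Narasimhan recursion turns this into the class of the semistable locus:
\[
b_{n,d}=\sum_{\substack{n_1+\dots+n_s=n\\ n_i\ge1}}
\frac{\bL^{(g-1)\sum_{i<j}n_in_j+\sum_{i<s}(n_i+n_{i+1})\{(n_1+\dots+n_i)d/n\}}}
{\prod_{i<s}(1-\bL^{n_i+n_{i+1}})}\,v_{n_1}\cdots v_{n_s},
\]
where $\{x\}$ is the fractional part of $x$. The bundles all of whose Harder--Narasimhan (HN) slopes exceed $\tau$ form a stack of finite type, with class
\[
B^{>\tau}_{n,d}=\sum\bL^{\sum_{i<j}((g-1)n_in_j+n_id_j-n_jd_i)}\,b_{n_1,d_1}\cdots b_{n_s,d_s}.
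\]
This finite sum runs over the decompositions $(n,d)=\sum_i(n_i,d_i)$ with $n_i\ge1$ and $d_1/n_1>\dots>d_s/n_s>\tau$. We set $B^{>\tau}_{0,0}=1$ and $B^{>\tau}_{0,d}=0$ for $d\ne0$. Finally, by~\cite[Prop.~5.7.1]{FSS}, the classes $T_t$ of the stacks of torsion sheaves of length $t$ satisfy
\[
\sum_{t\ge0}T_tz^t=\prod_{i\ge1}\zeta(\bL^{-i}z).
\]

\subsubsection{Classes of stacks of semistable coherent systems}
Consider two subsemigroups of $\Z^3$:
\begin{align*}
\Gamma^{\rI}&=\{(n,d,k):n\ge1,\ d>(2g-2)n,\ k\ge0\},\\
\Gamma^{\rII}&=\{(n,d,k)\ne0:n\ge k\ge0,\ d\ge0\}.
\end{align*}
In each of them an element has only finitely many decompositions into a sum. We attach to their elements the weights
\begin{align*}
a^{\rI}_{(n,d,k)}&=B^{>2g-2}_{n,d}\qb{d+(1-g)n}k,\\
a^{\rII}_{(n,d,k)}&=\frac{\bL^{k(d+(n-k)(g-1))}}{[\GL_k]}\sum_{t=0}^d\bL^{-(n-k)t}\,T_t\,B^{>0}_{n-k,d-t}.
\end{align*}

\begin{theorem}\label{th:main}
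Let $\gamma=(n,d,k)$ with $n,k\ge1$, and suppose that $\mu:=\mu_\alpha(\gamma)\ge\alpha$. Put
\[
\theta(n',d',k')=d'+\alpha k'-\mu n'.
\]
Assume one of the following conditions, and let $*\in\{\rI,\rII\}$ be its label:
\[
{\rm(I)}\quad\mu>2g-2+\alpha\min(g,k),\qquad\qquad
{\rm(II)}\quad(k-1)\mu\le k\alpha.
\]
Then $\cG(\alpha;\gamma)$ is smooth, and
\begin{equation}\label{eq:main}
[\cG(\alpha;\gamma)]=\sum_{s\ge1}(-1)^{s-1}\sum_{\gamma_1,\dots,\gamma_s}
\bL^{-\sum_{i<j}\langle\gamma_j,\gamma_i\rangle}\,a^*_{\gamma_1}\cdots a^*_{\gamma_s}.
\end{equation}
The inner sum runs over the sequences in $\Gamma^*$ such that $\gamma_1+\dots+\gamma_s=\gamma$ and $\theta(\gamma_1+\dots+\gamma_i)>0$ for $1\le i<s$.
\end{theorem}

The proof occupies Sections~\ref{sect:triples} and~\ref{sect:factor}. For $k\ge g\ge1$ the bound in (I) is the slope of the canonical system $(K_C,H^0(K_C))$.

\begin{corollary}\label{cor:Hodge}
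In the situation of Theorem~\ref{th:main}, suppose that $\gcd(n,d,k)=1$ and that all semistable systems of type $\gamma$ are stable. Then $G=G(\alpha;\gamma)$ is smooth and projective, and
\[
\sum_{p,q}(-1)^{p+q}h^{p,q}(G)u^pv^q
\]
equals $uv-1$ times the image of the right side of~\eqref{eq:main} under~\eqref{eq:HD}.
\end{corollary}

For a coprime type, the hypothesis on stability excludes only a discrete set of values of $\alpha$.

\begin{remark}\label{rm:window}
If $g=0$, then (I) always holds. If $g=1$, then (I) holds for $\mu>\alpha$ and (II) holds for $\mu=\alpha$. \emph{So in genus at most one the theorem covers every non-empty moduli stack.} In any genus it covers all $\alpha$ if $k=1$, and also if $k\ge gn$ and $d>(2g-2)n$.

What it does not cover is the window
\begin{equation}\label{eq:window}
\frac k{k-1}\,\alpha<\mu\le2g-2+\alpha\min(g,k),\qquad g,k\ge2.
\end{equation}
No formula for the Hodge--Deligne polynomial in terms of $g$, $\gamma$, and $\alpha$ can hold throughout this window. For example, the type $(1,2,2)$ lies in it, and the corresponding moduli space is non-empty exactly when $C$ is hyperelliptic. For $k=2$ and $n\ge2$, condition~\eqref{eq:window} confines $\alpha$ to an interval of length $n(g-1)/(n-1)$, whatever the degree.
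\end{remark}

\subsection{Elliptic curves}
In genus one we supplement the Hodge numbers by two geometric results.

\begin{theorem}\label{th:period}
Let $g=1$ and $n,d,k\ge1$, and suppose that $\mu:=\mu_\alpha(n,d,k)>\alpha$. For every integer $a\ge0$ there is an isomorphism
\[
\cG(\alpha;n,d,k)\simeq\cG\Bigl(\frac\alpha{1+a\mu};\,n+ad,d,k\Bigr)
\]
that matches the stable loci.
\end{theorem}

\begin{theorem}\label{th:bir}
Let $g=1$ and $n,d,k\ge1$ with $\gcd(n,d,k)=1$. If $G^s(\alpha;n,d,k)$ is non-empty, then it is birational to $C\times\P^{k(d-k)}$, and the fibers of its determinant map to $\Pic^d(C)$ are rational.
\end{theorem}

By~\cite{LN1}, the stable locus is non-empty whenever $k<d$ and $\mu>\alpha$. Both theorems are proved in Section~\ref{sect:elliptic}.

\subsection{Brill--Noether loci in large rank}
Brill--Noether loci of slope close to $g-1$ correspond to small $\alpha$ inside the window~\eqref{eq:window}. We show that special linear series cease to affect their classes when the rank tends to infinity. Put
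\[
v_\infty=\lim_{n\to\infty}\bL^{-n^2(g-1)}v_n=\bL^{1-g}\frac{[\Jac]}{\bL-1}\prod_{i\ge2}\zeta(\bL^{-i}).
\]

\begin{theorem}\label{th:CL}
Let $C$ be any curve of genus $g\ge2$. Fix integers $m$ and $l\ge\max(0,m)$, and let $\cW_n^l$ be the stack of stable bundles $E$ of rank $n$ with $\chi(E)=m$ and $h^0(E)=l$. Then
\[
\lim_{n\to\infty}\bL^{-n^2(g-1)}[\cW^l_n]=
v_\infty\cdot\bL^{-l(l-m)}\frac{\prod_{i>l-m}(1-\bL^{-i})}{\prod_{i=1}^l(1-\bL^{-i})}.
\]
\end{theorem}

With $q$ in place of $\bL$, the factor after $v_\infty$ is the limit as $N\to\infty$ of the probability that a random linear map $\mathbb F_q^{N+m}\to\mathbb F_q^N$ has an $l$-dimensional kernel. This is the distribution of ranks in the Cohen--Lenstra heuristics. For $m=l=0$ the theorem says that the complement of the generalized theta divisor has limiting density $\prod_{i\ge1}(1-\bL^{-i})$. The proof is in Section~\ref{sect:CL}.

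\subsection{Relation with earlier results}
For $k=1$, the cohomology of the moduli spaces was computed by Thaddeus~\cite{Th} in rank two and by Mu\~noz~\cite{Mu} in rank three. Mozgovoy and Reineke~\cite{MR} found the motivic class in every rank, so Theorem~\ref{th:main} is new only for $k\ge2$. The wall-crossing for general $k$ was set up in~\cite{BGMN}. The injectivity of the evaluation map for large $\alpha$, which underlies condition (II), was exploited in~\cite{BGMMN}, where Poincar\'e polynomials were obtained for $k=n-2$.

On elliptic curves, Lange and Newstead~\cite{LN1} settled non-emptiness, smoothness, and irreducibility. Hern\'andez Ruip\'erez and Tejero Prieto~\cite{HT} introduced the Fourier--Mukai transforms of coherent systems that we use, and proved periodicity in the rank for the two extreme chambers. Lange and Newstead~\cite{LN2} then computed Hodge polynomials and proved periodicity for the types $(2+ad,d,1)$, and found the birational type in several cases. Corollary~\ref{cor:Hodge} and Theorems~\ref{th:period} and~\ref{th:bir} answer these three questions for all coprime types.

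We do not cross the walls one at a time. We count all objects in a suitable subcategory and extract the semistable ones by an inversion formula of the kind found by Zagier~\cite{Za} and Reineke~\cite{Re}. The device of bounding HN slopes from below is taken from Mozgovoy and Schiffmann~\cite{MS}. The fiberwise rules for computing motivic classes are those of Fedorov, A.~Soibelman, and Y.~Soibelman~\cite{FSS}. Theorem~\ref{th:bir} rests on a theorem of Florence~\cite{Fl}. Theorem~\ref{th:CL} combines an analogue of the mean value formula of Rogers~\cite{Ro} with the method of moments, as used for class groups in~\cite{FK}.

\subsection{Remaining questions}
We leave two questions open. The first is to express $[\cG(\alpha;\gamma)]$ inside the window~\eqref{eq:window} through a small list of Brill--Noether invariants of $C$. The second is the birational type in genus one when $\gcd(n,d,k)>1$.

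\subsection{Plan of the paper}
Section~\ref{sect:triples} introduces the two subcategories and computes their classes. Section~\ref{sect:factor} factors the resulting generating series, proves Theorem~\ref{th:main}, and works out an example. Section~\ref{sect:elliptic} treats elliptic curves. Section~\ref{sect:CL}, which needs only Section~\ref{sect:rules}, treats large rank.

\section{Stacks of triples}\label{sect:triples}
\subsection{Rules for computing motivic classes}\label{sect:rules}
The following lemma is obtained from \cite[Prop.~2.6.1, Cor.~2.6.2]{FSS} by pushing forward to a point.

\begin{lemma}\label{lm:rules}
Let $f:\cY\to\cZ$ be a morphism of stacks of finite type.

(i) If $\cY(K)\to\cZ(K)$ is an equivalence for every field $K\supset\C$, then $[\cY]=[\cZ]$.

(ii) Let $c\in\Mot$. If, for every field $K\supset\C$, the fiber of $f$ over every $K$-point has class $c$ in the Grothendieck ring of $K$-stacks, then $[\cY]=c\,[\cZ]$.
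\end{lemma}

For coherent sheaves $F$ and $F'$ of ranks $n,n'$ and degrees $d,d'$ we have
\[
\chi(F,F')=(1-g)nn'+nd'-n'd.
\]
The stack of extensions $0\to F'\to E\to F\to0$ is the quotient of $\Ext^1(F,F')$ by the trivial action of $\Hom(F,F')$. It has dimension $-\chi(F,F')$ and class $\bL^{-\chi(F,F')}$. When $F$ and $F'$ vary, these stacks form a vector bundle stack. Recall also that the stack $\Coh_{n,d}$ of coherent sheaves, if non-empty, is smooth and irreducible of dimension $n^2(g-1)$.

\subsection{Triples and HN filtrations}\label{sect:HN}
Until the end of Section~\ref{sect:factor} we keep $\gamma$, $\alpha$, $\mu$, and $\theta$ as in Theorem~\ref{th:main}. In particular, $\mu>0$.

A \emph{triple} $X=(E,V,\phi)$ consists of a coherent sheaf $E$, a finite-dimensional vector space $V$, and a morphism $\phi:V\otimes\cO_C\to E$. Triples form an abelian category, on which $\theta$ is additive. The coherent systems are the non-zero triples such that $E$ is locally free and $V\to H^0(E)$ is injective. A non-zero triple of rank zero is given the slope $+\infty$; it has $\theta>0$.

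Every triple has a largest subobject of rank zero, and the quotient is zero or a coherent system. Coherent systems have HN filtrations, which commute with field extensions and are semicontinuous in families~\cite{KN,He}. Hence a triple $X$ has a unique three-step filtration whose successive quotients
\[
X_+\ \text{(the subobject)},\qquad X_0,\qquad X_-
\]
have all their HN slopes $>\mu$, $=\mu$, and $<\mu$, respectively. Each of these three conditions is open in families. Note that $\theta\ge0$ on all quotients of $X_+$ and of $X_0$.

\subsection{Two classes of triples}
Let $\cA^{\rI}$ consist of the zero triple and the coherent systems $(E,V)$ such that all HN slopes of $E$ exceed $2g-2$. For these, $H^1(E)=0$. Let $\cA^{\rII}$ consist of the triples such that $\phi$ is an injective map of sheaves and $\Coker\phi$ has no non-zero quotient bundle of degree $\le0$. Here $E$ may have torsion.

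Both classes are closed under extensions. For $\cA^{\rII}$ this follows from the snake lemma. We write $\cA^*_\beta$ for the stack of objects of $\cA^*$ of type $\beta\ne0$; it is empty unless $\beta\in\Gamma^*$.

\begin{lemma}\label{lm:A}
For $\beta\in\Gamma^*$, the stack $\cA^*_\beta$ is smooth, of finite type, and irreducible or empty. Its class is $a^*_\beta$.
\end{lemma}
\begin{proof}
Write $\beta=(r,e,j)$. The stack $\cA^{\rI}_\beta$ is the Grassmannian of $j$-planes in a vector bundle of rank $e+(1-g)r$. Its base is the open substack of $\Bun_{r,e}$ where all HN slopes exceed $2g-2$. This gives the assertions for $*=\rI$.

An object of $\cA^{\rII}_\beta$ with a basis of $V$ is the same as an extension
\[
0\to\cO_C^j\to E\to Q\to0,
\]
where $Q$ lies in the open substack of $\Coh_{r-j,e}$ of sheaves whose locally free part has positive HN slopes. This substack is of finite type. Stratifying it by the length $t$ of the torsion, we find that its class is $\sum_t\bL^{-(r-j)t}T_tB^{>0}_{r-j,e-t}$. Since
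\[
-\chi(Q,\cO_C^j)=j\bigl(e+(r-j)(g-1)\bigr),
\]
and since the bases form a $\GL_j$-torsor, the assertions for $*=\rII$ follow.
\end{proof}

Conditions (I) and (II) enter the proof of Theorem~\ref{th:main} only through the next lemma.

\begin{lemma}\label{lm:key}
Let $X=(E,V)$ be a semistable coherent system with $\dim V\le k$.

(i) If {\rm(I)} holds and $X$ has slope $\ge\mu$, then $X\in\cA^{\rI}$.

(ii) If {\rm(II)} holds and $X$ has slope $\le\mu$, then $V\otimes\cO_C\to E$ is injective.
\end{lemma}
\begin{proof}
(i) Let $Q$ be the last HN quotient of the bundle $E$, and suppose that $\deg Q\le(2g-2)\rk Q$. We claim that $h^0(Q)\le g\rk Q$. If $\deg Q<0$, then $h^0(Q)=0$. If $\deg Q=0$, the sections generate a trivial subbundle, so $h^0(Q)\le\rk Q$; here $g\ge1$. In the remaining case $g\ge2$, and Clifford's theorem for semistable bundles~\cite[Thm.~2.1]{BGN} gives $h^0(Q)\le\rk Q+\frac12\deg Q$. This proves the claim.

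Let $W$ be the image of $V$ in $H^0(Q)$. Then $\dim W/\rk Q\le\min(g,k)$. So the quotient $(Q,W)$ of $X$ has slope at most $2g-2+\alpha\min(g,k)<\mu$, which contradicts semistability.

(ii) Suppose that the map is not injective. Let $F$ be its image and let $j=\dim V$. Then $1\le\rk F\le j-1$. The bundle $F$ is globally generated and $h^0(F)>\rk F$, so $\deg F>0$. Therefore the subsystem $(F,V)$ has slope greater than
\[
\frac{\alpha j}{j-1}\ge\frac{\alpha k}{k-1}\ge\mu,
\]
which again contradicts semistability.
\end{proof}

\begin{proposition}\label{pr:pieces}
Assume condition $(*)$, and let $X$ be a triple with $\dim V\le k$.

(i) If $X$ is semistable of slope $\mu$, then $X\in\cA^*$.

(ii) We have $X\in\cA^*$ if and only if $X_+,X_0,X_-\in\cA^*$.
\end{proposition}
\begin{proof}
The `if' part of (ii) is closure under extensions.

Let $*=\rI$. Part (i) is contained in Lemma~\ref{lm:key}(i). If $X\in\cA^{\rI}$, then all its HN factors are coherent systems. By the same lemma, those of slope $\ge\mu$ lie in $\cA^{\rI}$, and hence so do $X_+$ and $X_0$. The triple $X_-$ is zero or a coherent system whose bundle is a quotient of $E$. So it lies in $\cA^{\rI}$ as well.

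Let $*=\rII$. The condition on $\Coker\phi$ says that the triple has no quotient $(F,0)$ with $F$ a non-zero bundle of degree $\le0$. Such a quotient has $\theta<0$, because $\mu>0$. So the condition holds automatically for $X_+$ and $X_0$, and $X_-$ inherits it from $X$. Injectivity of $\phi$ holds automatically for $X_0$ and $X_-$, by Lemma~\ref{lm:key}(ii), and $X_+$ inherits it from $X$. This proves both (i) and (ii).
\end{proof}

\subsection{Extensions}
The category of triples is not hereditary, but within $\cA^*$ extensions are governed by the Euler form.

\begin{lemma}\label{lm:ext}
Let $X',X''\in\cA^*$ be triples of types $\beta',\beta''$, defined over a field $K\supset\C$. The stack of extensions $0\to X'\to X\to X''\to0$ has class $\bL^{-\langle\beta'',\beta'\rangle}$.
\end{lemma}
\begin{proof}
Put $k'=\dim V'$ and $k''=\dim V''$, so that
\[
\langle\beta'',\beta'\rangle=\chi(E'',E')+k'k''-k''\chi(E').
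\]

Let $*=\rI$. An extension consists of an extension $E$ of $E''$ by $E'$ and a subspace $V\subset H^0(E)$ that meets $H^0(E')$ in $V'$ and maps onto $V''$. Since $H^1(E')=0$, for a given $E$ these subspaces form a torsor under $\Hom(V'',H^0(E')/V')$. This space has dimension $k''(\chi(E')-k')$, and Lemma~\ref{lm:rules}(ii), which holds over any ground field, gives the result.

Let $*=\rII$, and put $Q''=\Coker\phi''$. The splittings $V=V'\oplus V''$ form a torsor under $\Hom(V'',V')$. An extension with such a splitting is an extension $E$ of $E''$ by $E'$ together with a lifting of $\phi''$ to $E$. Since $\phi''$ is injective, dividing $E$ by the image of the lifting gives an extension of $Q''$ by $E'$. Pullback along $E''\to Q''$ is the inverse construction. So the required class is $\bL^{-k'k''-\chi(Q'',E')}$, and $\chi(Q'',E')=\chi(E'',E')-k''\chi(E')$.
\end{proof}

\section{A factorization and the proof of Theorem~\ref{th:main}}\label{sect:factor}
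In this section condition $(*)$ is in force.

\subsection{The generating series}
Let $\Lambda$ be the $\cMot$-module of formal series $\sum c_\beta x^\beta$, where $\beta$ runs over the elements of $\Gamma^*\cup\{0\}$ with third coordinate at most $k$. Define
\[
x^{\beta'}x^{\beta''}=\bL^{-\langle\beta'',\beta'\rangle}x^{\beta'+\beta''},
\]
where the right side is zero if the third coordinate exceeds $k$. This makes $\Lambda$ an associative algebra. Series with constant term $1$ are invertible, because each $\beta$ has finitely many decompositions. For $P\in\Lambda$ we denote by $P_\beta$ its term of degree $\beta$, monomial included.

Put $A=1+\sum_\beta a^*_\beta x^\beta$. Define $A_+$, $A_0$, and $A_-$ in the same way, replacing $a^*_\beta=[\cA^*_\beta]$ by the class of the open substack on which $X=X_+$, $X=X_0$, and $X=X_-$, respectively. The non-constant terms of these three series have $\theta(\beta)>0$, $\theta(\beta)=0$, and $\theta(\beta)<0$, respectively.

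\begin{proposition}\label{pr:factor}
We have $A=A_+A_0A_-$.
\end{proposition}
\begin{proof}
Fix $\beta$. Consider the stack of triples of type $\beta$ with a three-step filtration whose successive quotients lie in $\cA^*$ and have all HN slopes $>\mu$, $=\mu$, and $<\mu$. By Proposition~\ref{pr:pieces}(ii) and the uniqueness of such a filtration, forgetting the filtration identifies its $K$-points with those of $\cA^*_\beta$ for every $K$. So its class is $a^*_\beta$, by Lemmas~\ref{lm:rules}(i) and~\ref{lm:A}.

On the other hand, fix the types $\beta_+,\beta_0,\beta_-$ of the quotients. By Lemmas~\ref{lm:ext} and~\ref{lm:rules}(ii), each applied twice, the corresponding part of the stack has class
\[
\bL^{-\langle\beta_0,\beta_+\rangle-\langle\beta_-,\beta_++\beta_0\rangle}
\]
times the product of the coefficients of $x^{\beta_+}$, $x^{\beta_0}$, $x^{\beta_-}$ in $A_+$, $A_0$, $A_-$. The sum over the types is the coefficient of $x^\beta$ in $A_+A_0A_-$.
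\end{proof}

\subsection{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:Hodge}}
By Proposition~\ref{pr:pieces}(i), the stack $\cG(\alpha;\gamma)$ is open in $\cA^*_\gamma$. Hence it is smooth, and $(A_0)_\gamma=[\cG(\alpha;\gamma)]x^\gamma$.

Let $R=A_+^{-1}$. Its non-constant terms have $\theta>0$, and $RA=A_0A_-$ has no terms with $\theta>0$. So for $\theta(\beta)>0$ we get
\[
R_\beta=-\sum_{\beta'}R_{\beta'}A_{\beta-\beta'},
\]
where $\beta-\beta'\in\Gamma^*$, and either $\beta'=0$ or $\theta(\beta')>0$. By iteration,
\[
R_\beta=\sum_{s\ge1}(-1)^s\sum A_{\gamma_1}\cdots A_{\gamma_s},
\]
the inner sum being over the decompositions of $\beta$ in $\Gamma^*$ all of whose non-empty initial sums have $\theta>0$.

Since $\theta(\gamma)=0$, we have $R_\gamma=0$ and $(A_0A_-)_\gamma=(A_0)_\gamma$. Therefore
\[
(A_0)_\gamma=(RA)_\gamma=A_\gamma+\sum_{\theta(\beta)>0}R_\beta A_{\gamma-\beta}.
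\]
Substituting the formula for $R_\beta$ and multiplying out the monomials gives~\eqref{eq:main}. This proves the theorem.

Under the hypotheses of the corollary, $\cG(\alpha;\gamma)\to G$ is a $\gm$-gerbe, so $G$ is smooth. Choose $x\in C$. The line bundles $\det E_x$, $\det R\Gamma(E)$, and $\det V$ on the gerbe have weights $n$, $d+(1-g)n$, and $k$. These integers are coprime, so there is a line bundle of weight one and the gerbe is neutral. Thus $[G]=(\bL-1)[\cG(\alpha;\gamma)]$, and it remains to apply~\eqref{eq:HD}.\qed

\subsection{Example: two sections in rank two}
Let $g=1$ and $\gamma=(2,d,2)$ with $d\ge3$ odd. Condition (I) holds for all $\alpha$. For small $\alpha$ the moduli space is a $\Gr(2,d)$-bundle over the moduli space of stable bundles, which is isomorphic to $C$.

The non-zero terms of~\eqref{eq:main} change only when $\alpha$ passes $d/2-e$ for an integer $e$ with $2\le e<d/2$. At that moment the sequence $((1,d-e,0),(1,e,2))$ is replaced by its reverse, and its factor $\bL^d$ is replaced by $\bL^{d-2e}$. Since $B^{>0}_{1,e}=[C]/(\bL-1)$, away from these walls we obtain
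\[
[G(\alpha;2,d,2)]=[C]\qb d2+[C]^2\sum_{d/2-\alpha<e<d/2}\qb e2\frac{\bL^d-\bL^{d-2e}}{\bL-1}.
\]

\section{Elliptic curves}\label{sect:elliptic}
In this section $g=1$, so (I) reads $\mu>\alpha$. We use Atiyah's classification~\cite{At} freely. In particular, indecomposable sheaves are semistable. Recall also that an indecomposable object of the bounded derived category $D^b(C)$ is a shift of a sheaf.

\subsection{A spherical twist}
By~\cite{ST}, the integral functor
\[
\Phi(F)=\Cone\bigl(F\to\RHom(F,\cO_C)^\vee\otimes\cO_C\bigr)[-1]
\]
is an autoequivalence of $D^b(C)$. It acts on rank and degree by $(r,e)\mapsto(r+e,e)$, and $\Phi(\cO_C)\simeq\cO_C$. Fixing the latter isomorphism, we identify $\Hom(\cO_C,F)$ with $\Hom(\cO_C,\Phi F)$. Let $\cT$ and $\cT'$ be the categories of sheaves whose HN slopes lie in $[0,+\infty]$ and in $[0,1]$, respectively.

\begin{lemma}\label{lm:Phi}
The functor $\Phi$ restricts to an equivalence $\cT\to\cT'$. It preserves short exact sequences whose three terms lie in $\cT$.
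\end{lemma}
\begin{proof}
Let $F\in\cT$ be indecomposable of degree $e$. If $e>0$, then $\Phi F$ is an extension of $F$ by $\cO_C^e$. If $e=0$, then either $\RHom(F,\cO_C)=0$, or $F$ is an iterated extension of copies of $\cO_C$. In all cases $\Phi F$ is a sheaf. It is indecomposable of slope in $[0,1]$, so it lies in $\cT'$.

Conversely, let $F'\in\cT'$ be indecomposable of rank $r$ and degree $e$. Write $\Phi^{-1}F'=F[i]$ with $F$ an indecomposable sheaf. Its rank and degree are $(-1)^i(r-e,e)$. Both $r-e$ and $e$ are non-negative, and they are not both zero, so $i$ is even and $F\in\cT$. Then $\Phi F$ is a sheaf, whence $i=0$.

The last assertion holds because an exact triangle of sheaves is a short exact sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{th:period}}
Put $\alpha'=\alpha/(1+\mu)$ and $\mu'=\mu/(1+\mu)$, and let $\theta'(r,e,j)=e+\alpha'j-\mu'r$. Then
\begin{equation}\label{eq:theta}
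(1+\mu)\,\theta'(r+e,e,j)=\theta(r,e,j).
\end{equation}
It follows that $\mu'$ is the $\alpha'$-slope of $\gamma'=(n+d,d,k)$. We have $\alpha'<\mu'<1$, so Lemma~\ref{lm:key}(i) applies to $(\alpha',\gamma')$ as well as to $(\alpha,\gamma)$. Since $1/\mu'=1/\mu+1$ and $\alpha'/\mu'=\alpha/\mu$, the case $a=1$ implies the general case by iteration.

For a triple $X=(E,V,\phi)$ with $E\in\cT$, put $\Phi X=(\Phi E,V,\Phi\phi)$. In testing (semi)stability it is enough to consider semistable subsystems of slope at least that of the whole system.

\emph{Step 1.} Let $X$ be $\alpha$-semistable of type $\gamma$. By Lemma~\ref{lm:key}(i) we have $E\in\cT$, and $\Phi X$ is a coherent system of type $\gamma'$. Let $Y'\subset\Phi X$ be an $\alpha'$-semistable subsystem with $\theta'(Y')\ge0$. The HN slopes of its bundle are positive by Lemma~\ref{lm:key}(i). They are at most $1$, because this bundle is a subsheaf of $\Phi E$. So $Y'=\Phi Y$, and the inclusion comes from a morphism of triples $f:Y\to X$.

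The kernel of $f$ has the form $(N,0)$. No non-zero summand $N_0$ of $N$ lies in $\cT$. Otherwise $\Phi$ would produce a non-zero map from $\Phi N_0$ to the bundle of $Y'$ that vanishes after inclusion into $\Phi E$. Thus $N$ is a bundle with negative HN slopes, and $\theta(N,0)<0$ unless $N=0$. Semistability of $X$ and~\eqref{eq:theta} now give
\[
0\ge\theta(\operatorname{Im}f)=\theta(Y)-\theta(N,0)\ge0.
\]
Hence $N=0$ and $\theta(Y)=0$, so $\Phi X$ is semistable. If $X$ is stable, then $Y=X$, so $\Phi X$ is stable.

\emph{Step 2.} Let $X'=(E',V)$ be $\alpha'$-semistable of type $\gamma'$. The HN slopes of $E'$ are positive by Lemma~\ref{lm:key}(i). Testing on subsystems without sections shows that they are at most $\mu'<1$. So $X'=\Phi X$ for a coherent system $X=(E,V)$ of type $\gamma$ with $E\in\cT$.

Let $Y=(F,W)\subset X$ be an $\alpha$-semistable subsystem with $\theta(Y)\ge0$. Then $F\in\cT$ by Lemma~\ref{lm:key}(i), and $E/F\in\cT$ as a quotient of $E$. By Lemma~\ref{lm:Phi}, $\Phi Y$ is a subsystem of $X'$. Hence $\theta(Y)=0$ by~\eqref{eq:theta}, and $Y=X$ if $X'$ is stable.

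\emph{Step 3.} If an integral functor sends every member of a flat family of sheaves to a sheaf, then it sends the family to a flat family, compatibly with base change~\cite[Ch.~1]{BBH}. This applies to $\Phi$ and $\Phi^{-1}$ on the families above. Both functors fix $\cO_C$, so they also transform the maps $\phi$ in families. By Steps 1 and 2 they define mutually inverse morphisms between the two stacks, and these preserve stability.\qed

\subsection{Proof of Theorem~\ref{th:bir}}
Let $A$ be an \'etale algebra of degree $h$ over a field $F\supset\C$, and let $T=(R_{A/F}\gm)/\gm$. We use the following theorem of Florence~\cite{Fl}: for $0<b<h$, the Grassmannian $\Gr_F(b,A)$ is $T$-equivariantly birational to the product of $\Gr_F(\gcd(b,h),A)$ and a projective space with trivial action.

\begin{lemma}\label{lm:Gr}
Let $H$ be a free $A$-module of rank $r$, and let $0<k\le rh$ with $\gcd(k,h)=1$. Then the field of $T$-invariant rational functions on $\Gr_F(k,H)$ is purely transcendental over $F$.
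\end{lemma}
\begin{proof}
This is clear for $h=1$. Otherwise $k=ah+b$ with $0\le a<r$, $0<b<h$, and $\gcd(b,h)=1$. Write $H=H_1\oplus A\oplus H_2$ with $H_1=A^a$.

A general $k$-plane $V$ maps onto $H_1$ with a $b$-dimensional kernel $V'\subset A\oplus H_2$. It is determined by $V'$ and an $F$-linear map $H_1\to(A\oplus H_2)/V'$. A general $V'$ is the graph of an $F$-linear map $V''\to H_2$ with $V''\in\Gr_F(b,A)$. So a dense open subset of $\Gr_F(k,H)$ is a tower of two $T$-equivariant vector bundles over $\Gr_F(b,A)$.

Over $\overline F$ the torus $T$ becomes the diagonal torus of $\mathrm{PGL}_h$, so it acts generically freely on $\Gr_F(b,A)$. Both bundles therefore descend generically to the quotients. Hence our field is purely transcendental over the field of invariants of $\Gr_F(b,A)$. The latter is purely transcendental over $F$ by Florence's theorem, since $T$ has a dense orbit on $\Gr_F(1,A)$.
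\end{proof}

Now let $\gamma=(n,d,k)$ be as in Theorem~\ref{th:bir}. Since $d>0$, a stable system of type $\gamma$ properly contains $(\cO_C,\C)$. So $\mu>\alpha$, and the stable locus is a dense open substack of the irreducible stack $\cA^{\rI}_\gamma$.

Put $h=\gcd(n,d)$; then $\gcd(k,h)=1$. Stable bundles of rank $n/h$ and degree $d/h$ have a fine moduli space, which the determinant identifies with $\Pic^{d/h}(C)\simeq C$. Let $S\subset C^{(h)}$ be the locus of reduced divisors, and let $\widetilde S\to S$ be the universal divisor, an \'etale cover of degree $h$.

The direct sums of $h$ pairwise non-isomorphic such bundles form a dense open substack of $\Bun_{n,d}$, which is a gerbe over $S$. Pull the universal bundle back to $\widetilde S\times C$ and push it forward to $S\times C$. This gives a section $E$ of the gerbe, with automorphism group $R_{\widetilde S/S}\gm$.

Pass to the generic point: let $F=\C(S)$ and $A=\C(\widetilde S)$. Then $H=H^0(E_F)$ is a free $A$-module of rank $d/h$. The fiber of $\cA^{\rI}_\gamma$ over this point is the quotient stack of $\Gr_F(k,H)$ by $R_{A/F}\gm$. So the function field of $G^s(\alpha;\gamma)$ is the field of Lemma~\ref{lm:Gr}.

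The determinant induces the Abel--Jacobi map $C^{(h)}\to\Pic^d(C)$, which is a Zariski locally trivial projective bundle. Hence the function field of $G^s(\alpha;\gamma)$ is purely transcendental over that of $\Pic^d(C)$. As $\dim G^s(\alpha;\gamma)=\dim\cA^{\rI}_\gamma+1=k(d-k)+1$, the first assertion follows, and the general fiber of the determinant is rational. Finally, translations of $C$ act on $G^s(\alpha;\gamma)$, and they act transitively on $\Pic^d(C)$ because $d\ne0$. So all the fibers are isomorphic.\qed

\section{Moments of $h^0$ and the proof of Theorem~\ref{th:CL}}\label{sect:CL}
In this section $g\ge2$, the integer $m$ is fixed, and $d=n(g-1)+m$. For a stack $\cY$ depending on $n$ we use the normalized class and dimension
\[
|\cY|=\bL^{-n^2(g-1)}[\cY],\qquad\delta(\cY)=\dim\cY-n^2(g-1).
\]

\subsection{The moments}
Let $\cI_k$ be the stack of bundles $E\in\Bun_{n,d}$ with an ordered $k$-tuple of linearly independent sections.

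\begin{proposition}\label{pr:moments}
Fix $k\ge0$. For all large $n$ the stack $\cI_k$ has a class in $\cMot$ and $\delta(\cI_k)\le km$. Moreover,
\[
\lim_{n\to\infty}|\cI_k|=\bL^{km}v_\infty.
\]
\end{proposition}
\begin{proof}
Take $n>2k^2$. We stratify $\cI_k$ by the rank $j$ of the subsheaf generated by the sections.

\emph{The stratum $j=k$.} Let $\cY_d$ be the stack of injective maps $\cO_C^k\to E$, where $E$ is any coherent sheaf of rank $n$ and degree $d$. Passing to the cokernel makes $\cY_d$ a vector bundle stack of rank $k(d+(n-k)(g-1))$ over $\Coh_{n-k,d}$. Therefore
\[
\delta(\cY_d)=km,\qquad|\cY_d|=\bL^{km}\cdot\bL^{-(n-k)^2(g-1)}[\Coh_{n-k,d}].
\]
The sheaves with torsion of length $t$ have codimension $(n-k)t$ in $\Coh_{n-k,d}$. So this stack has a class, and~\eqref{eq:BD} shows that $|\cY_d|\to\bL^{km}v_\infty$.

Our stratum is the open part of $\cY_d$ where $E$ is locally free. Consider the locus where $E$ has torsion $E_{\rm tor}$ of length $t\ge1$. It maps to $\Coh_{0,t}\times\cY_{d-t}$. The fibers are quotients of $H^0(E_{\rm tor})^k$ by $\Hom(E/E_{\rm tor},E_{\rm tor})$, of dimension $(k-n)t$. Since $\delta(\cY_{d-t})=k(m-t)$, this locus has $\delta\le km-nt$. So it does not affect the limit.

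\emph{The strata $1\le j<k$.} Let $F$ be the image of $\cO_C^k\to E$, let $N$ be the kernel, and let $e=\deg F$. As $F$ is globally generated and $h^0(F)>j$, we have $e\ge1$.

We first bound the dimension of the Quot scheme of $\cO_C^k$ at $F$. The bundle $N^\vee$ is globally generated of degree $e$, so $N$ embeds in $\cO_C^{k-j}$ with colength $e$. Hence $N\supset\cO_C(-D)^{k-j}$ for an effective divisor $D$ of degree $e$. Likewise $F$ contains $\cO_C^j$ with colength $e$. The tangent space of the Quot scheme therefore has dimension
\[
\dim\Hom(N,F)\le(k-j)\,h^0(F(D))\le(k-j)(j+e+je)\le2k^2e.
\]

The bundle $E$ is an extension of a sheaf $Q\in\Coh_{n-j,d-e}$ by $F$, and
\[
\dim\Coh_{n-j,d-e}-\chi(Q,F)=n^2(g-1)+jm-ne.
\]
So the part of $\cI_k$ with given $j$ and $e$ has a class and satisfies
\[
\delta\le jm-(n-2k^2)e.
\]
For fixed $n$ this bound tends to $-\infty$ with $e$. It also tends to $-\infty$ with $n$, uniformly in $e\ge1$. All the assertions follow.
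\end{proof}

\subsection{Proof of Theorem~\ref{th:CL}}
A bundle that is not stable is an extension of $E_2$ by $E_1$, where the $E_i$ have ranks $n_i\ge1$ and degrees $d_i$ with $d_1/n_1\ge d_2/n_2$. The stack of such extensions has
\[
\delta=-n_1n_2(g-1)-(n_2d_1-n_1d_2)\le-(n-1)(g-1).
\]
We may therefore replace $\cW^l_n$ by $\cZ_l$, where $\cZ_h\subset\Bun_{n,d}$ denotes the locus of all bundles with $h^0=h$. Stratifying $\cI_k$ by $h^0$ gives
\begin{equation}\label{eq:moment}
\sum_h\qb hk|\cZ_h|=\frac{|\cI_k|}{[\GL_k]}.
\end{equation}

Fix an integer $K>l$. For $k\ge l$ and $h\ge0$ put
\[
c_k=(-1)^{k-l}\,\bL^{\binom{k-l}2}\qb kl,\qquad
\epsilon(h)=\sum_{k=l}^{K-1}c_k\qb hk.
\]
By Gaussian binomial inversion, for $h<K$ we have $\epsilon(h)=1$ if $h=l$ and $\epsilon(h)=0$ otherwise. Take $n$ so large that Proposition~\ref{pr:moments} applies to all $k\le K$. Then~\eqref{eq:moment} gives
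\begin{equation}\label{eq:trunc}
\sum_{k=l}^{K-1}c_k\frac{|\cI_k|}{[\GL_k]}=|\cZ_l|+\sum_{h\ge K}\epsilon(h)\,|\cZ_h|.
\end{equation}

We bound the last sum. For $h\ge K$ the fibers of $\cI_K$ over $\cZ_h$ have dimension $Kh$, so $\delta(\cZ_h)\le K(m-h)$. The degree of $c_k$ in $\bL$ is $\frac12(k-l)(k+l-1)\le k^2/2$. Hence, for $k<K\le h$, the term $c_k\qb hk|\cZ_h|$ has dimension at most
\[
\frac{k^2}2+k(h-k)+K(m-h)\le Km-\frac{k^2}2-K(K-k)\le Km-\frac{K^2}2.
\]
This bound is independent of $n$ and tends to $-\infty$ with $K$. Letting first $n$ and then $K$ tend to infinity in~\eqref{eq:trunc}, we conclude that $|\cZ_l|$ converges and that
\[
\lim_{n\to\infty}|\cZ_l|=v_\infty\sum_{k\ge l}c_k\frac{\bL^{km}}{[\GL_k]}.
\]

Write $k=l+i$ and $y=\bL^{-1}$. We have
\[
[\GL_k]=\qb kl[\GL_l][\GL_i]\,\bL^{li},\qquad[\GL_i]=\bL^{i^2}(1-y)\cdots(1-y^i).
\]
So the sum equals
\[
\frac{\bL^{lm}}{[\GL_l]}\sum_{i\ge0}\frac{(-1)^i\,y^{i(i+1)/2+i(l-m)}}{(1-y)\cdots(1-y^i)}
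=\frac{\bL^{lm}}{[\GL_l]}\prod_{i\ge1}(1-y^{i+l-m})
\]
by Euler's identity. This is the factor in the theorem.\qed

\begin{thebibliography}{BGMMN}

\bibitem[At]{At}
M.~F.~Atiyah.
\newblock Vector bundles over an elliptic curve.
\newblock {\em Proc. London Math. Soc. (3)}, 7:414--452, 1957.

\bibitem[BBH]{BBH}
C.~Bartocci, U.~Bruzzo, and D.~Hern\'andez Ruip\'erez.
\newblock {\em Fourier--Mukai and Nahm transforms in geometry and mathematical physics}.
\newblock Progress in Mathematics 276. Birkh\"auser, 2009.

\bibitem[BD]{BD}
K.~Behrend and A.~Dhillon.
\newblock On the motivic class of the stack of bundles.
\newblock {\em Adv. Math.}, 212:617--644, 2007.

\bibitem[BGMMN]{BGMMN}
S.~Bradlow, O.~Garc\'{\i}a-Prada, V.~Mercat, V.~Mu\~noz, and P.~Newstead.
\newblock On the geometry of moduli spaces of coherent systems on algebraic curves.
\newblock {\em Internat. J. Math.}, 18:411--453, 2007.

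\bibitem[BGMN]{BGMN}
S.~Bradlow, O.~Garc\'{\i}a-Prada, V.~Mu\~noz, and P.~Newstead.
\newblock Coherent systems and Brill--Noether theory.
\newblock {\em Internat. J. Math.}, 14:683--733, 2003.

\bibitem[BGN]{BGN}
L.~Brambila-Paz, I.~Grzegorczyk, and P.~Newstead.
\newblock Geography of Brill--Noether loci for small slopes.
\newblock {\em J. Algebraic Geom.}, 6:645--669, 1997.

\bibitem[FK]{FK}
\'E.~Fouvry and J.~Kl\"uners.
\newblock On the 4-rank of class groups of quadratic number fields.
\newblock {\em Invent. Math.}, 167:455--513, 2007.

\bibitem[Fl]{Fl}
M.~Florence.
\newblock G\'eom\'etrie birationnelle \'equivariante des grassmanniennes.
\newblock {\em J. Reine Angew. Math.}, 674:81--98, 2013.

\bibitem[FSS]{FSS}
R.~Fedorov, A.~Soibelman, and Y.~Soibelman.
\newblock Motivic classes of moduli of Higgs bundles and moduli of bundles with connections.
\newblock arXiv:1705.04890, 2017.

\bibitem[He]{He}
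M.~He.
\newblock Espaces de modules de syst\`emes coh\'erents.
\newblock {\em Internat. J. Math.}, 9:545--598, 1998.

\bibitem[HT]{HT}
D.~Hern\'andez Ruip\'erez and C.~Tejero Prieto.
\newblock Fourier--Mukai transforms for coherent systems on elliptic curves.
\newblock {\em J. London Math. Soc. (2)}, 77:15--32, 2008.

\bibitem[KN]{KN}
A.~King and P.~Newstead.
\newblock Moduli of Brill--Noether pairs on algebraic curves.
\newblock {\em Internat. J. Math.}, 6:733--748, 1995.

\bibitem[LN1]{LN1}
H.~Lange and P.~Newstead.
\newblock Coherent systems on elliptic curves.
\newblock {\em Internat. J. Math.}, 16:787--805, 2005.

\bibitem[LN2]{LN2}
H.~Lange and P.~Newstead.
\newblock Hodge polynomials and birational types of moduli spaces of coherent systems on elliptic curves.
\newblock {\em Manuscripta Math.}, 130:1--19, 2009.

\bibitem[LP]{LP}
J.~Le Potier.
\newblock Syst\`emes coh\'erents et structures de niveau.
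\newblock {\em Ast\'erisque}, 214, 1993.

\bibitem[MR]{MR}
S.~Mozgovoy and M.~Reineke.
\newblock Moduli spaces of stable pairs and non-abelian zeta functions of curves via wall-crossing.
\newblock {\em J. \'Ec. polytech. Math.}, 1:117--146, 2014.

\bibitem[MS]{MS}
S.~Mozgovoy and O.~Schiffmann.
\newblock Counting Higgs bundles.
\newblock arXiv preprint, November 2014.

\bibitem[Mu]{Mu}
V.~Mu\~noz.
\newblock Hodge polynomials of the moduli spaces of rank 3 pairs.
\newblock {\em Geom. Dedicata}, 136:17--46, 2008.

\bibitem[Re]{Re}
M.~Reineke.
\newblock The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli.
\newblock {\em Invent. Math.}, 152:349--368, 2003.

\bibitem[Ro]{Ro}
C.~A.~Rogers.
\newblock Mean values over the space of lattices.
\newblock {\em Acta Math.}, 94:249--287, 1955.

\bibitem[ST]{ST}
P.~Seidel and R.~Thomas.
\newblock Braid group actions on derived categories of coherent sheaves.
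\newblock {\em Duke Math. J.}, 108:37--108, 2001.

\bibitem[Th]{Th}
M.~Thaddeus.
\newblock Stable pairs, linear systems and the Verlinde formula.
\newblock {\em Invent. Math.}, 117:317--353, 1994.

\bibitem[Za]{Za}
D.~Zagier.
\newblock Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula.
\newblock {\em Israel Math. Conf. Proc.}, 9:445--462, 1996.

\end{thebibliography}
\end{document}
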